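\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bGam}{\boldsymbol{\Gamma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{A.}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf Efficient GLM Inference with Synthetic Data\\ Without Transportability}
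\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Synthetic data allow confidential records to be studied, but the error of the generator carries over to the analysis. Keret and Shojaie showed that adding the Gram matrix of the original data gives root-$n$ inference for generalized linear models (GLMs), with inflated variance, under a transportability assumption on the generator. We remove this assumption and determine the cost of doing so. Using higher-order moments and a rational approximation of the mean function, we attain the asymptotic variance of the original-data maximum likelihood estimator for every generator and every synthetic sample size. For logistic and Poisson regression, moments of order $\{1/4+o(1)\}\log n/\log\log n$ suffice, and the constant $1/4$ is minimax optimal. For these two models we find the minimax risk, up to constant factors, as a function of the moment order, the accuracy of the generator and the two sample sizes. With the Gram matrix alone, no estimator improves on the generator's rate in the worst case.
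\end{abstract}

\noindent{\bf keywords:} Differential privacy; Generalized linear models (GLMs); Minimax rate; Pad\'e approximation; Summary statistics; Synthetic data; Transportability

\section{Introduction}\label{sec:intro}

A data center that cannot share its $n$ records may train a generative model on them and publish $m$ synthetic records. Flexible generators usually learn the data distribution more slowly than $n^{-1/2}$, so their error can dominate the sampling error of a regression coefficient. \citet{wang2026} quantify this transfer of error in the partially linear model. They and \citet{decruyenaere2024} also give corrections, which require the data center to know the coefficient of interest.

\citet{keret2025} proposed a release that requires no such knowledge: the synthetic sample together with the Gram matrix of the original data. For a canonical generalized linear model (GLM) with information matrix $\bSig$, and for $m/n\to\alpha\in(0,\infty)$, their Theorem~1 gives a root-$n$ asymptotically normal estimator with variance
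\begin{equation}\label{eq:KS}
\bSig^{-1}+\bSig^{-1}(\alpha^{-1}\boldsymbol{\mathcal A}_1+\boldsymbol{\mathcal A}_2)\bSig^{-1}.
\end{equation}
The positive definite matrices $\boldsymbol{\mathcal A}_1$ and $\boldsymbol{\mathcal A}_2$ come from synthetic sampling and from the generator. The main hypothesis, called transportability, is that the bias which the generator induces in the estimating equation is already centered and asymptotically normal at rate $n^{-1/2}$. An analyst cannot check this, and their own experiments indicate that it can fail in Poisson regression.

Richer summaries are a natural remedy. \citet{huggins2017} approximate the GLM log-likelihood by a polynomial of degree $K$, so that moments become approximately sufficient, and they prove error bounds that decay geometrically in $K$. The same device is used in private estimation \citep{zheng2017,kulkarni2021} and for constructing pseudo-data \citep{limpoco2024}. For the logistic function, polynomial approximation cannot converge faster than geometrically, because of the poles at $\pm i\pi$. An approximation error below $n^{-1/2}$ then requires $K$ of order $\log n$. These results do not say how much the moments actually reveal about the coefficients, or how much synthetic data add to them.

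We answer both questions. Under the model, any weight depending on the covariates leaves the score unbiased. Using a polynomial weight as a denominator turns the problem into one of rational approximation, which is much more accurate. This leads to three results.
\begin{enumerate}
\item The variance \eqref{eq:KS} can be reduced to $\bSig^{-1}$ with no transportability assumption, no restriction on $m$, and no tail condition beyond finite Fisher information (Theorem~\ref{thm:eff}). In logistic and Poisson regression, order $K\sim\log n/(4\log\log n)$ is enough. Compared with polynomial approximation, this saves a factor of order $\log\log n$ in the first model and a factor of two in the second.
\item For these two models, if the generator has accuracy $\delta$ and the linear predictor is bounded by $b$, the minimax risk is of exact order
\[
n^{-1/2}+(\delta+m^{-1/2})\Big(\frac{eb}{4N}\Big)^N ,
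\]
where $N$ is an explicit integer between $2K-3$ and $2K-1$ (Theorem~\ref{thm:minimax}). The Gram matrix is the case $K=2$. Thus a larger release than that of \citet{keret2025} is unavoidable once only the generator's accuracy is known.
\item In logistic regression, other averages cannot do much better than moments. If they carry even a negligible amount of noise, a positive power of $\log n$ of them is needed, whatever functions are averaged (Theorem~\ref{thm:any}).
\end{enumerate}

Section~\ref{sec:method} presents the estimator and these results. Section~\ref{sec:privacy} treats differential privacy, and Section~\ref{sec:discussion} discusses limitations. All proofs are in Appendix~\ref{app:proofs}.

\section{Methodology}\label{sec:method}

\subsection{Estimation of GLM Parameters from Moments and Synthetic Data}

The original observations $(\bx_i,Y_i)$, $i\le n$, are i.i.d.\ from $F$, with empirical distribution $F_n$. We write $\bx=(1,\bz^\top)^\top\in\R^p$, where $\bz$ has $d=p-1$ entries and $p$ is fixed. The generator is any randomized rule that maps the sample to a distribution $\hat F_n$. Given the sample and $\hat F_n$, the $m\ge1$ synthetic observations are i.i.d.\ from $\hat F_n$, with empirical distribution $\tilde F_m$. We abbreviate $\int g\,dF$ to $Fg$. As in the main theorem of \citet{keret2025}, the outcome follows a canonical GLM, so that
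\[
\E(Y\mid\bx)=\mu(\bx^\top\bbeta^*),\qquad \Var(Y\mid\bx)=\mu'(\bx^\top\bbeta^*).
\]

For an integer $K\ge2$ and a weight function $\omega(\bx)$, the data center releases
\[
\mathcal S_K=\Big(\{F_n(\omega\,\bz^a)\}_{|a|\le K},\ \{F_n(\omega\,y\bz^a)\}_{|a|\le K-1},\ F_n(\omega\,y^2)\Big),
\]
where $a$ is a multi-index. When $\omega=1$, $\mathcal S_2$ is exactly the Gram matrix of the intercept, the covariates and the outcome. To allow unbounded covariates we use
\begin{equation}\label{eq:omega}
\omega(\bx)=\min\{1,(2-2\|\bx\|/R)_+\},
\end{equation}
which equals one for $\|\bx\|\le R/2$ and vanishes for $\|\bx\|\ge R$.

The analyst chooses univariate polynomials $q$ and $r$ with
\begin{equation}\label{eq:deg}
\deg q\le K-2,\qquad \deg r\le K-1,
\end{equation}
and sets $\Delta=\mu q-r$. With $\mu,q,r,\Delta$ evaluated at $\bx^\top\bbeta$, define
\begin{equation}\label{eq:psi}
\bpsi(\bbeta)=F_n\{\omega\bx(yq-r)\}-\tilde F_m(\omega\bx\Delta).
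\end{equation}
The first term is a linear combination of the entries of $\mathcal S_K$, and the second uses only the synthetic covariates. Our estimator $\check\bbeta$ is a measurable minimizer of $\|\bpsi\|$ over the parameter space $\mathcal B$.

The reason for this choice is the identity
\[
\bpsi(\bbeta)=F_n\{\omega q\,\bx(y-\mu)\}+(F_n-\tilde F_m)(\omega\bx\Delta).
\]
The first term has mean zero at $\bbeta^*$ for all $\omega$ and $q$, and efficiency only requires $\omega q$ to approach one. The second term is the error of the synthetic data applied to the small function $\Delta$. Hence $\Delta$ is the only quantity that must be controlled on the root-$n$ scale, and nearly all coefficients of both $q$ and $r$ can be spent on it.

\begin{remark}
Take $K=2$ and $\omega=q=1$, and transform the synthetic covariates to have the same Gram matrix as the original ones. Then $r$ cancels, and \eqref{eq:psi} is the estimating function of \citet{keret2025}. For general $K$, taking $\omega=q=1$ and dropping the synthetic term gives a polynomial approximation of the kind used by \citet{huggins2017}. In logistic regression with even $K$, their statistics are equivalent to the unweighted $\mathcal S_K$.
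\end{remark}

\subsection{Asymptotic Theory}

We make two assumptions.

\begin{assumption}\label{as:par}
\textbf{Parameter space:} The set $\mathcal B\subset\{\|\bbeta\|\le M\}$ is compact and convex, and $\bbeta^*$ is an interior point. There is a closed interval $\mathcal T$, inside the interior of the natural parameter space, that contains $\bx^\top\bbeta$ for all $\bbeta\in\mathcal B$ and all possible original and synthetic $\bx$.
\end{assumption}

\begin{assumption}\label{as:info}
\textbf{Fisher information:} The matrix $\bSig=\E\{\mu'(\bx^\top\bbeta^*)\bx\bx^\top\}$ is finite and positive definite.
\end{assumption}

For logistic and Poisson regression we take $\mathcal T=\R$, and nothing is assumed about the generator. For models such as gamma regression, $\mathcal T$ keeps the linear predictor away from the singularity of $\mu$.

To record the benefit of a good generator, let $\delta_n\in[n^{-1/2},1]$ be any sequence with
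\[
d_{\mathrm{BL}}(\hat F_n,F)+m^{-1/2}=O_P(\delta_n),
\]
where $d_{\mathrm{BL}}$ is the bounded Lipschitz distance between the covariate marginals. The choice $\delta_n=1$ is always valid.

\begin{theorem}\label{thm:eff}
Let Assumptions~\ref{as:par}--\ref{as:info} hold, and use the weight \eqref{eq:omega} with $R=R_n\to\infty$ and order $K=K_n$. Consider any of the following cases.
\begin{enumerate}
\item[\textnormal{(a)}] The model is logistic or Poisson, $K_n\le n$, $R_n=o(\log K_n)$, and for some $\gamma>0$,
\begin{equation}\label{eq:Kcond}
\sqrt n\,\delta_nK_n^{-(2-\gamma)K_n}\to0 .
\end{equation}
\item[\textnormal{(b)}] The natural parameter space is $\R$, and $K_n=o(\log n)$ and $R_n$ are suitable sequences depending only on $\mu$ and $M$.
\item[\textnormal{(c)}] The canonical GLM is arbitrary, $K_n/\log n\to\infty$, and $R_n$ grows slowly enough, depending only on $\mu$, $\mathcal T$, $M$ and $(K_n)$.
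\end{enumerate}
Then there are polynomials $q_n,r_n$ satisfying \eqref{eq:deg}, not depending on $F$ or on the generator, for which
\begin{equation}\label{eq:eff}
\sqrt n(\check\bbeta-\bbeta^*)=\frac{1}{\sqrt n}\sum_{i=1}^n\bSig^{-1}\bx_i\{Y_i-\mu(\bx_i^\top\bbeta^*)\}+o_P(1)\xrightarrow{D}\mathcal N(\mathbf 0,\bSig^{-1}),
\end{equation}
and $-\nabla\bpsi(\check\bbeta)\xrightarrow{P}\bSig$.
\end{theorem}

The expansion \eqref{eq:eff} is that of the maximum likelihood estimator on the original data, so both additional terms in \eqref{eq:KS} disappear. If $\delta_n=n^{-a}$ with $0\le a<1/2$, condition \eqref{eq:Kcond} holds whenever
\begin{equation}\label{eq:threshold}
\liminf_{n\to\infty}\frac{K_n\log\log n}{\log n}>\frac{1-2a}{4}.
\end{equation}
The case $a=0$ covers every generator, including inconsistent ones. If $\delta_n=n^{-1/2}$, then $K_n$ may diverge arbitrarily slowly.

\subsection{Optimality}

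Fix $p\ge3$, $b\ge1$ and a sufficiently small $\kappa>0$, depending on $p$ and $b$. For either logistic or Poisson regression, let $\mathcal F$ be the set of distributions in the model with
\[
\bz\in[-1,1]^d,\qquad \|\bbeta^*\|_1\le b,\qquad \E(\bx\bx^\top)\succeq\kappa\bI .
\]
Here the moments are released exactly, with $\omega=1$ on the cube. Define
\[
\mathcal R(n,m,K,\delta)=\inf_{\bar\bbeta}\ \sup\ \E\|\bar\bbeta-\bbeta^*\| .
\]
The infimum is over all functions of $\mathcal S_K$ and the synthetic sample, including its outcomes. The supremum is over all pairs of a distribution $F\in\mathcal F$ and a generator with $\E\,\TV(\hat F_n,F)\le\delta$, where $\TV$ is total variation distance on the joint law of $(\bx,Y)$. Put
\begin{equation}\label{eq:rho}
\rho_K=\Big(\frac{eb}{4N}\Big)^N,\qquad
N=\begin{cases}2K-2&\text{for Poisson regression},\\ 4\lfloor K/2\rfloor-1&\text{for logistic regression}.\end{cases}
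\end{equation}

\begin{theorem}\label{thm:minimax}
For all $n,m\ge1$, $K\ge2$ and $\delta\in[n^{-1/2},1]$,
\[
\mathcal R(n,m,K,\delta)\asymp n^{-1/2}+(\delta+m^{-1/2})\rho_K ,
\]
with constants depending only on $p$, $b$ and $\kappa$. The upper bound is attained by an estimator of the form $\check\bbeta$.
\end{theorem}

For the Gram matrix, or any fixed $K$, the risk is of order $\delta+m^{-1/2}$. Transportability therefore cannot be replaced by any total variation guarantee slower than $n^{-1/2}$ if root-$n$ accuracy is to hold uniformly, whichever estimator is used. Since $\log(1/\rho_K)\sim2K\log K$, the constant in \eqref{eq:threshold} is also sharp. If $\delta+m^{-1/2}\asymp n^{-a}$ and the limit superior of $K_n\log\log n/\log n$ is below $(1-2a)/4$, the minimax risk exceeds $n^{-1/2}$ by a power of $n$.

The factor $\rho_K$ decreases quickly. For logistic regression with $b=4$, its values at $K=2,4,6$ are about $0.74$, $1.3\times10^{-3}$ and $2.1\times10^{-7}$.

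One may still hope that a few well-chosen averages could replace the moments. A single exact real-valued average can encode the whole sample, so this question needs a limit on precision. We use noise of size $n^{-5/8}$, which is negligible on the root-$n$ scale.

\begin{theorem}\label{thm:any}
Consider logistic regression. Let $D\ge2$, and let $\mathbf h(\bx,y)\in[-1,1]^D$ be any measurable map, possibly depending on $n$. Replace $\mathcal S_K$ by $F_n\mathbf h+n^{-5/8}\mathbf Z$, where $\mathbf Z$ is an independent standard normal vector. For all $n,m\ge1$ and $\delta\in[n^{-1/2},1]$, the minimax risk is at least
\[
c\,\delta\exp(-D^{C}),
\]
where $c,C>0$ are absolute constants.
\end{theorem}

For $\delta=n^{-a}$ with $a<1/2$, root-$n$ estimation thus needs at least a fixed positive power of $\log n$ averages. Conversely, $O\{(\log n/\log\log n)^d\}$ moments suffice under the same noise; see Remark~\ref{rem:noise}.

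\subsection{Variance Estimation}

The function $\bpsi$ is known to the analyst, and so is $\check\bSig=-\nabla\bpsi(\check\bbeta)$. By Theorem~\ref{thm:eff}, Wald intervals and tests based on the covariance matrix $n^{-1}\check\bSig^{-1}$ have asymptotically correct level. This requires neither a bootstrap nor consistency of the information matrix computed from the synthetic data.

\section{Privacy Concerns}\label{sec:privacy}

Higher moments disclose more than the Gram matrix, which makes a formal guarantee desirable. Noisy moments are an established route to one. In particular, \citet{ding2026a,ding2026b} obtain private synthetic data that are accurate for all sufficiently smooth queries on a cube. Inference from perturbed summaries was left open by \citet{keret2025}. The next result shows that privacy requires neither a larger moment order than \eqref{eq:threshold} at $a=0$ nor bounded data.

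\begin{proposition}\label{prop:dp}
Consider logistic or Poisson regression under Assumptions~\ref{as:par}--\ref{as:info}. Fix $\gamma>0$, let $K_n=\lceil(1/4+\gamma)\log n/\log\log n\rceil$, and let $R_n\to\infty$ with $R_n=o(\log K_n)$. Release the $D$ averages
\[
F_n\{\omega(\bz/R_n)^a\},\ |a|\le K_n,\qquad
F_n\{\omega\min(y/\log n,1)(\bz/R_n)^a\},\ |a|\le K_n-1,
\]
with independent Laplace noise of scale $2D/(n\varepsilon_n)$. This release is $\varepsilon_n$-differentially private under replacement of one record. If $\varepsilon_n\ge n^{-1/2+\gamma}$, the conclusions of Theorem~\ref{thm:eff} hold when the rescaled noisy averages are used in \eqref{eq:psi}.
\end{proposition}

The synthetic sample needs its own protection. Because the generator is arbitrary, it may be any private generator, or a function of the noisy moments alone.

\section{Discussion}\label{sec:discussion}

Transportability can be exchanged for a slowly growing set of moments, and the exchange restores full efficiency. In logistic and Poisson regression, the error of the synthetic data and the error of rational approximation multiply. Synthetic data of accuracy $n^{-a}$ reduce the required moment order by the factor $1-2a$.

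The results have several limitations. The release has of order $\binom{K+d}{d}$ entries, which is large when there are many covariates. The gain from the weight $q$ relies on a correctly specified conditional mean. Theorem~\ref{thm:minimax} describes what an accuracy guarantee implies, and a generator with additional structure may do better. We have not studied finite-sample performance numerically.

We also leave three questions open: the sharp rate for other links, the value of releasing higher powers of a count outcome, and the exact power of $\log n$ needed for arbitrary averages.

\begin{thebibliography}{99}

\bibitem[Baker and Graves-Morris(1996)]{baker1996}
Baker, G.~A. and P.~Graves-Morris (1996). \emph{Pad\'e Approximants} (2nd ed.). Cambridge University Press.

\bibitem[Bally and Caramellino(2016)]{bally2016}
Bally, V. and L.~Caramellino (2016). Asymptotic development for the CLT in total variation distance. \emph{Bernoulli} 22, 2442--2485.

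\bibitem[Borwein and Erd\'elyi(1995)]{borwein1995}
Borwein, P. and T.~Erd\'elyi (1995). \emph{Polynomials and Polynomial Inequalities}. Springer.

\bibitem[Braess(1984)]{braess1984}
Braess, D. (1984). On the conjecture of Meinardus on rational approximation of $e^x$, II. \emph{J. Approx. Theory} 40, 375--379.

\bibitem[Decruyenaere et~al.(2024)]{decruyenaere2024}
Decruyenaere, A. et~al. (2024). Debiasing synthetic data generated by deep generative models. \emph{Advances in Neural Information Processing Systems} 37.

\bibitem[Ding et~al.(2026a)]{ding2026a}
Ding, R., Y.~He, and Y.~Zhu (2026a). Minimax optimal differentially private synthetic data for smooth queries. arXiv:2602.01607.

\bibitem[Ding et~al.(2026b)]{ding2026b}
Ding, R., Y.~He, and Y.~Zhu (2026b). Differentially private synthetic data via generalized moment matching. arXiv:2610.30196.

\bibitem[Dwork et~al.(2006)]{dwork2006}
Dwork, C., F.~McSherry, K.~Nissim, and A.~Smith (2006). Calibrating noise to sensitivity in private data analysis. \emph{Theory of Cryptography}, 265--284.

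\bibitem[Huggins et~al.(2017)]{huggins2017}
Huggins, J.~H., R.~P. Adams, and T.~Broderick (2017). PASS-GLM: polynomial approximate sufficient statistics for scalable Bayesian GLM inference. \emph{Advances in Neural Information Processing Systems} 30. arXiv:1709.09216.

\bibitem[Keret and Shojaie(2025)]{keret2025}
Keret, N. and A.~Shojaie (2025). GLM inference with AI-generated synthetic data using misspecified linear regression. arXiv:2503.21968.

\bibitem[Kulkarni et~al.(2021)]{kulkarni2021}
Kulkarni, T., J.~J\"alk\"o, A.~Koskela, S.~Kaski, and A.~Honkela (2021). Differentially private Bayesian inference for generalized linear models. \emph{International Conference on Machine Learning}. arXiv:2011.00467.

\bibitem[Lepski et~al.(1999)]{lepski1999}
Lepski, O., A.~Nemirovski, and V.~Spokoiny (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 221--253.

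\bibitem[Limpoco et~al.(2024)]{limpoco2024}
Limpoco, M.~A.~A., C.~Faes, and N.~Hens (2024). Federated mixed effects logistic regression based on one-time shared summary statistics. arXiv:2411.04002.

\bibitem[Newman(1979)]{newman1979}
Newman, D.~J. (1979). Rational approximation to $e^x$. \emph{J. Approx. Theory} 27, 234--235.

\bibitem[van~der Vaart(1998)]{vdv1998}
van~der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Wang et~al.(2026)]{wang2026}
Wang, K., F.~Zou, B.~Zou, and D.~Li (2026). Semiparametric regression with synthetic data: when does distributional accuracy suffice? arXiv:2612.23804.

\bibitem[Zheng et~al.(2017)]{zheng2017}
Zheng, K., W.~Mou, and L.~Wang (2017). Collect at once, use effectively: making non-interactive locally private learning possible. \emph{International Conference on Machine Learning}. arXiv:1706.03316.

\end{thebibliography}

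\appendix

\section{Proofs}\label{app:proofs}

The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Efficiency}

We first reduce Theorem~\ref{thm:eff} to a problem of approximation. Let $\|f\|_n$ be the supremum of $|f|+|f'|$ over $\mathcal T\cap[-MR_n,MR_n]$, and put $L_n=R_n^3(1+\|\mu\|_n+\|\mu'\|_n)$.

\begin{lemma}\label{lem:general}
Under Assumptions~\ref{as:par}--\ref{as:info}, the conclusions of Theorem~\ref{thm:eff} hold if $R_n\to\infty$ and
\begin{equation}\label{eq:three}
n^{-1/2}L_n\to0,\qquad L_n\|q_n-1\|_n\to0,\qquad \sqrt n\,\delta_nR_n^2\|\Delta_n\|_n\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\bpsi=\bpsi_1+\bpsi_2+\bpsi_3$, where
\[
\bpsi_1=F_n\{\omega\bx(y-\mu)\},\quad
\bpsi_2=F_n\{\omega\bx(q-1)(y-\mu)\},\quad
\bpsi_3=(F_n-\tilde F_m)(\omega\bx\Delta).
\]
Let $\mathbf s_n=F_n[\bx\{y-\mu(\bx^\top\bbeta^*)\}]$. At $\bbeta^*$ the residuals are conditionally centered, so
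\[
n\E\|\bpsi_1-\mathbf s_n\|^2=\E\{(1-\omega)^2\mu'\|\bx\|^2\}\to0,\qquad
n\E\|\bpsi_2\|^2\le\|q_n-1\|_n^2\operatorname{tr}\bSig\to0 .
\]
On the convex set $\{\bx:\bx^\top\bbeta^*\in\mathcal T\}$, the function $\omega\bx\Delta_n(\bx^\top\bbeta^*)$ has supremum and Lipschitz constant at most $CR_n\|\Delta_n\|_n$. Use the decomposition
\begin{equation}\label{eq:split}
F_n-\tilde F_m=(F_n-F)+(F-\hat F_n)+(\hat F_n-\tilde F_m).
\end{equation}
Chebyshev's inequality for the outer terms, applied conditionally for the last, gives $\bpsi_3(\bbeta^*)=O_P(R_n\|\Delta_n\|_n\delta_n)$. Hence $\bpsi(\bbeta^*)=\mathbf s_n+o_P(n^{-1/2})$.

Next consider derivatives. Since $\E(\omega|Y|)\le1+\|\mu\|_n$ and $\sqrt n\delta_n\ge1$,
\[
\sup_{\mathcal B}\|\nabla\bpsi_2\|=O_P(L_n\|q_n-1\|_n)=o_P(1),\qquad
\sup_{\mathcal B}\|\nabla\bpsi_3\|\le2R_n^2\|\Delta_n\|_n\to0 .
\]
The matrix $-\nabla\bpsi_1=F_n(\omega\mu'\bx\bx^\top)$ is $L_n$-Lipschitz in $\bbeta$. At $\bbeta^*$ it converges to $\bSig$ in probability, by the law of large numbers and dominated convergence. Thus $-\nabla\bpsi\to\bSig$ in probability, uniformly on $\{\|\bbeta-\bbeta^*\|\le Cn^{-1/2}\}$ for each $C$, and
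\begin{equation}\label{eq:lin}
\bpsi(\bbeta_n)=\mathbf s_n-\bSig(\bbeta_n-\bbeta^*)+o_P(n^{-1/2})
\quad\text{whenever }\bbeta_n-\bbeta^*=O_P(n^{-1/2}).
\end{equation}

Choose a fixed $R_0$ such that $\E(\bx\bx^\top1\{\|\bx\|\le R_0\})$ is positive definite. On $\mathcal T\cap[-MR_0,MR_0]$, $\mu'$ has a positive minimum. Therefore $-\nabla\bpsi\succeq c\bI$ on all of $\mathcal B$ with probability tending to one. On that event, by convexity,
\[
c\|\check\bbeta-\bbeta^*\|\le\|\bpsi(\check\bbeta)-\bpsi(\bbeta^*)\|\le2\|\bpsi(\bbeta^*)\|=O_P(n^{-1/2}).
\]
This gives $-\nabla\bpsi(\check\bbeta)\to\bSig$. The point $\bbeta^*+\bSig^{-1}\mathbf s_n$ lies in $\mathcal B$ with probability tending to one, and $\bpsi$ is $o_P(n^{-1/2})$ there by \eqref{eq:lin}. The same is then true at the minimizer $\check\bbeta$, and \eqref{eq:lin} yields \eqref{eq:eff}.
\end{proof}

The next lemma supplies the polynomials. Multiplying two Pad\'e approximants at conjugate points is due to \citet{newman1979}, and \citet{braess1984} used this method to find the exact asymptotic error of best rational approximation to $e^t$. Parts (a) and (b) are versions of their estimates. Part (c) is the dual statement needed for our lower bound.

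\begin{lemma}\label{lem:pade}
Let $\mu(t)=e^t$ or $\mu(t)=e^t/(1+e^t)$. Let $b\ge1/2$ and $K\ge2$, and define $N,\rho_K$ by \eqref{eq:rho}. There are polynomials $q_0,r_0$ satisfying \eqref{eq:deg} and a real number $\sigma$, with $|\sigma|\asymp\rho_K$ up to absolute constants, such that the following hold on $[-b,b]$.
\begin{enumerate}
\item[\textnormal{(a)}] The function $\Delta_0=\mu q_0-r_0$ satisfies $|\Delta_0|\le e^{Cb}\rho_K$ and $|\Delta_0'|\le e^{Cb}K^2\rho_K$, with $C$ absolute.
\item[\textnormal{(b)}] For each $j\ge0$, $|q_0^{(j)}|\le e^{C_jb}$. If $N\ge e^{Cb}$, then $q_0\ge e^{-Cb}$, with $C$ absolute.
\item[\textnormal{(c)}] Let $b\le b_0$ and $K\ge K_0(b_0)$. Put $t=b\cos\theta$ and $u(\theta)=q_0(t)\cos N\theta$. There is a cosine polynomial $g$ of degree at most $K$, bounded above and below by positive constants depending only on $b_0$, such that for all $q,r$ satisfying \eqref{eq:deg},
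\begin{equation}\label{eq:dual}
\int_0^{2\pi}u(\theta)\{r(t)+q(t)\mu(t)\}\,d\theta=\sigma\int_0^{2\pi}q(t)g(\theta)\,d\theta .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Take $(k,l)=(K-1,K-2)$ in the Poisson case and $k=l=2\lfloor K/2\rfloor-1$ in the logistic case, so that $N=k+l+1$. The Pad\'e polynomials of the exponential are
\[
A(\zeta)=\sum_{j=0}^k\binom kj\frac{(N-1-j)!}{(N-1)!}\zeta^j,\qquad
B(\zeta)=\sum_{j=0}^l\binom lj\frac{(N-1-j)!}{(N-1)!}(-\zeta)^j .
\]
Repeated integration by parts gives the classical identity \citep{baker1996}
\[
e^\zeta B(\zeta)-A(\zeta)=\frac{(-1)^l\zeta^N}{(N-1)!}\int_0^1s^l(1-s)^ke^{s\zeta}\,ds
=\sigma\Big(\frac{2\zeta}{b}\Big)^NG(\zeta).
\]
Here $G$ is the moment generating function of the Beta$(l+1,k+1)$ distribution and
\[
\sigma=(-1)^l\frac{k!\,l!}{(N-1)!\,N!}\Big(\frac b2\Big)^N .
\]
Stirling's formula gives $|\sigma|\asymp\rho_K$, and clearly $|\sigma|\le e^{b/2}$.

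Each of $|A|,|B|,|G|$ is at most $e^{|\zeta|}$, and $G(\zeta)\to e^{\zeta/2}$ locally uniformly as $N\to\infty$. The coefficient of $\zeta^j/j!$ in $A$ is $\prod_{i<j}(k-i)/(N-1-i)$ for $j\le k$. If $j\le N/4$, each factor is within $j/N$ of $1/2$. If $j>N/4$, the coefficient differs from $2^{-j}$ by at most $1\le4j/N$. In both cases the difference is at most $4j^2/N$. The same argument applies to $B$, so
\begin{equation}\label{eq:ABlimit}
|A(\zeta)-e^{\zeta/2}|\le4e^{3|\zeta|}/N,\qquad |B(\zeta)-e^{-\zeta/2}|\le4e^{3|\zeta|}/N .
\end{equation}

For complex $w\ne0$, let $\zeta=bw/2$, $\zeta'=b/(2w)$ and $t=\zeta+\zeta'$. The products $A(\zeta)A(\zeta')$ and $B(\zeta)B(\zeta')$ are invariant under $w\mapsto1/w$. They are therefore real polynomials $P(t)$ and $Q(t)$ of degrees $k$ and $l$. Multiplying the Pad\'e identities at $\zeta$ and $\zeta'$ gives
\begin{equation}\label{eq:newman}
e^tQ-P=\sigma\{w^NG(\zeta)A(\zeta')+w^{-N}G(\zeta')A(\zeta)\}+\sigma^2G(\zeta)G(\zeta').
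\end{equation}
In the Poisson case set $q_0=Q$, $r_0=P$ and $v=1$. In the logistic case set $q_0=P+Q$, $r_0=P$ and $v(t)=1/(1+e^t)$. In the latter case $Q(t)=P(-t)$ and $k$ is odd, so $\deg q_0\le k-1$. In both cases \eqref{eq:deg} holds and $\Delta_0=v(e^tQ-P)$.

(a) The right side of \eqref{eq:newman} has modulus at most $e^{Cb}|\sigma|$ for $1\le|w|\le1+1/N$. The corresponding $t$ fill an ellipse containing every point within $b/(4N^2)$ of $[-b,b]$. Cauchy's estimate bounds the derivative of $e^tQ-P$, and $|v|,|v'|\le1$ on $\R$.

(b) For complex $|t|\le2b$ we have $|\zeta|,|\zeta'|\le3b$, so $|P|,|Q|\le e^{6b}$. Cauchy's estimate gives the upper bounds. On $[-b,b]$ we have $\zeta'=\bar\zeta$, so $P\ge0$ and $Q=|B(\zeta)|^2$. The lower bound follows from \eqref{eq:ABlimit}.

(c) Let $w=e^{i\theta}$, and let $g$ be the Fourier partial sum of order $K$ of the even function $\sigma^{-1}\Delta_0(t)\cos N\theta$. We have
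\[
q_0(r+q\mu)=(rq_0+qr_0)+q\Delta_0 .
\]
The polynomial in parentheses has degree less than $N$; in the logistic case use $K\le k+2$. It is therefore orthogonal to $\cos N\theta$. Since $q(t)$ is a cosine polynomial of degree at most $K$, \eqref{eq:dual} follows.

To bound $g$, put $H(\theta)=v(t)G(\zeta)A(\bar\zeta)$. By \eqref{eq:newman},
\[
\sigma^{-1}\Delta_0(t)\cos N\theta=\operatorname{Re}H+\operatorname{Re}(e^{2iN\theta}H)+O(|\sigma|).
\]
The second derivative of $H$ is bounded uniformly in $K$, so its $j$th Fourier coefficient is $O(j^{-2})$. As $2N-K\ge3K-6$, we obtain $g=\operatorname{Re}H+O(K^{-1}+K|\sigma|)$. Thus $g$ converges to the positive function $v(t)e^{t/2}$, uniformly in $\theta$ and in $b\in[1/2,b_0]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
We verify \eqref{eq:three} in each case.

(a) Write $K=K_n$, $\ell=\lceil\sqrt K\rceil$ and $b=MR_n$. Then $e^{Cb}$ and $L_n$ are $K^{o(1)}$. Take $q_0,r_0$ from Lemma~\ref{lem:pade} at order $K-\ell$. By part (b) of that lemma, $1/q_0$ and its first two derivatives are bounded by $K^{o(1)}$.

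Jackson's theorem approximates a $\lambda$-Lipschitz function on $[-b,b]$ within $Cb\lambda/\ell$ by a polynomial of degree below $\ell$. Apply it to $(1/q_0)'$ and integrate. This gives a polynomial $s$ of degree at most $\ell$ with $\|s-1/q_0\|_n\le K^{-1/2+o(1)}$. The polynomials $q_n=sq_0$ and $r_n=sr_0$ satisfy \eqref{eq:deg}, and
\[
\|q_n-1\|_n\le K^{-1/2+o(1)},\qquad \|\Delta_n\|_n\le K^{-\{2-o(1)\}K}.
\]
Together with $K\le n$ and \eqref{eq:Kcond}, these bounds imply \eqref{eq:three}.

(b) We have $\mu=\Phi'/\Phi$, where $\Phi$ is the Laplace transform of the base measure. It is entire, and positive on $\R$. Let $\Phi_k$ be its Taylor polynomial of degree $k$. Fix an integer $j$, set $R_n=j$ for the moment, and choose a polynomial $s_j$ with $L_n\|s_j\Phi-1\|_n\le1/(2j)$. Put
\[
q=s_j\Phi_k,\qquad r=s_j\Phi_k',\qquad K=\lfloor j^{-1}\log n\rfloor,\qquad k=K-2-\deg s_j .
\]
Because $\Phi$ is entire, $\|\Delta\|_n^{1/k}\to0$. Hence there is an $n_j$ such that all three quantities in \eqref{eq:three}, with $\delta_n=1$, are at most $1/j$ for $n\ge n_j$. Take $n_j$ increasing, and use the $j$th construction for $n_j\le n<n_{j+1}$.

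(c) Take $q_n=1$. For fixed $R$, the function $\mu$ is analytic near $\mathcal T\cap[-MR,MR]$. Its Chebyshev series on that interval converges geometrically, together with its derivative. So $\sqrt n\|\Delta_n\|_n\to0$ for each fixed $R$, and the same diagonal argument applies.
\end{proof}

\subsection{The Minimax Rate}

In this subsection constants depend only on $p$, $b$ and $\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:minimax}, upper bound]
Let $\mathcal B=\{\|\bbeta\|_1\le b\}$, and give weight zero to synthetic points outside the cube. For $K$ at least a large constant $K_0$, use $(q,r)=(q_0,r_0)$ from Lemma~\ref{lem:pade}. For $K<K_0$, use $(q,r)=(1,0)$. In both cases $c\le q\le C$ and $|q'|\le C$ on $[-b,b]$.

With the notation of Lemma~\ref{lem:general}, let $\bar\bpsi=\E(\bpsi_1+\bpsi_2)$ and $\xi=\sup_{\mathcal B}\|\bpsi_1+\bpsi_2-\bar\bpsi\|$. For a bounded parameter set, a Lipschitz class with square-integrable envelope and Lipschitz constant has expected uniform deviation $O(n^{-1/2})$ \citep[Example~19.7 and Corollary~19.35]{vdv1998}. Here both are at most $C(1+y)$, so $\E\xi\le Cn^{-1/2}$.

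The lower bounds on $q$, $\mu'$ and $\E(\bx\bx^\top)$ give $(\bbeta^*-\bbeta)^\top\bar\bpsi(\bbeta)\ge c_1\|\bbeta-\bbeta^*\|^2$. Since $\bar\bpsi(\bbeta^*)=\mathbf 0$ and $\|\bpsi(\check\bbeta)\|\le\|\bpsi(\bbeta^*)\|$,
\begin{equation}\label{eq:basic}
c_1\|\check\bbeta-\bbeta^*\|\le2\xi+\|\bpsi_3(\bbeta^*)\|+\|\bpsi_3(\check\bbeta)\| .
\end{equation}
Let $K\ge K_0$. By \eqref{eq:split} and Lemma~\ref{lem:pade}(a), $\E\|\bpsi_3(\bbeta^*)\|\le C(\delta+m^{-1/2})\rho_K$. Moreover, $\bpsi_3$ has Lipschitz constant $CK^2\rho_K$, which is at most $c_1/2$ for large $K_0$. The bound now follows from \eqref{eq:basic}. For $K<K_0$ we have $\rho_K\asymp1$, and the same maximal inequality with \eqref{eq:split} gives $\E\sup_{\mathcal B}\|\bpsi_3\|\le C(\delta+m^{-1/2})$.
\end{proof}

For the lower bound we construct two GLMs with the same population moments. Obtaining such pairs from a dual approximation problem follows the idea of \citet{lepski1999}, who used polynomial approximation.

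\paragraph{The two distributions.}
Let $K\ge K_0$, and apply Lemma~\ref{lem:pade}(c) with $b'=b\{1-1/(2N)\}$ in place of $b$. Since $(b'/b)^N\ge1/2$, we still have $|\sigma|\asymp\rho_K$. Parametrize the covariates by $z_j=\cos\theta_j$, with $\btheta$ on the $d$-dimensional torus. Write $t=b'z_1$, $u=u(\theta_1)$ and $g=g(\theta_1)$. For $0<\alpha\le\alpha_0$, where $\alpha_0$ is a small constant, put $\tau=\alpha\sigma$ and
\[
\mu_\pm=\mu(t\pm\tau z_2),\qquad \bar\mu=\frac{\mu_++\mu_-}{2},\qquad
\lambda=\frac12\int_{-1}^1\mu'(t+s\tau z_2)\,ds .
\]
Then $\mu_+-\mu_-=2\tau z_2\lambda$. Define
\[
f_\pm(\btheta)=\frac{g+u\{\bar\mu-\mu(t)\}/\sigma}{\lambda}\mp\alpha z_2u .
\]
The function $\bar\mu-\mu(t)$ and its gradient are $O(\tau^2)$, and $\tau^2/|\sigma|\le C\alpha^2$. Hence $c\le f_\pm\le C$ for small $\alpha_0$. Bernstein's inequality $\|g'\|_\infty\le K\|g\|_\infty$ also gives $\|\nabla f_\pm\|\le CK$.

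Under $F_\pm$, let $\btheta$ have density proportional to $f_\pm$, and let $Y$ follow the GLM with coefficient vector $(0,b',\pm\tau,0,\dots,0)$. Since $N\rho_K$ is bounded, $|\tau|\le b/(2N)$ for small $\alpha_0$. Both distributions thus belong to $\mathcal F$ when $\kappa$ is small.

The reflection $z_2\mapsto-z_2$ exchanges $F_+$ and $F_-$. They therefore have the same normalizing constant, the same law of $Y$, and the same moments not involving $z_2$. For $q(t),r(t)$ satisfying \eqref{eq:deg}, direct expansion gives
\[
f_+(r+q\mu_+)-f_-(r+q\mu_-)=-2\alpha z_2\big[u\{r+q\mu(t)\}-\sigma qg\big],
\]
which integrates to zero over $\theta_1$ by \eqref{eq:dual}. A released moment involving $z_2$ has degree at most $K-1$ in $z_1$, or at most $K-2$ if it contains $y$. It follows that
\begin{equation}\label{eq:match}
\E_+\mathcal S_K=\E_-\mathcal S_K .
\end{equation}

Let $\pi(y\mid t)$ be the Bernoulli or Poisson mass function with natural parameter $t$, and let $p_\pm(\btheta,y)$ be the two joint densities. For bounded $t$, the ratio $\pi(y\mid t)/\pi(y\mid0)$, its reciprocal and its $t$-derivatives of any fixed order are bounded by $Ce^{Cy}$. Consequently,
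\begin{equation}\label{eq:diff}
\begin{gathered}
ce^{-Cy}\le p_\pm/\pi(y\mid0)\le Ce^{Cy},\\
p_+-p_-=-c_2\,\alpha z_2q_0(t)\pi(y\mid t)\cos N\theta_1+O\{|\tau|e^{Cy}\pi(y\mid0)\},
\end{gathered}
\end{equation}
where $c_2\asymp1$ comes from normalization. All exponential moments of $Y$ are bounded, so the chi-squared divergence satisfies
\begin{equation}\label{eq:chi}
\chi^2(F_+,F_-)\le C\alpha^2 .
\end{equation}

Equality of population moments is not yet enough, because the analyst sees exact sample moments and their number grows with $K$. We compare their distributions using two standard Gaussian bounds. Below, $\mathbf Z$ is an independent standard normal vector and $\|\cdot\|_{\mathrm F}$ is the Frobenius norm.

\begin{lemma}\label{lem:gauss}
The following hold with an absolute constant $C$.
\begin{enumerate}
\item[\textnormal{(a)}] If $\boldsymbol\xi_1,\dots,\boldsymbol\xi_n$ are independent random vectors, $\mathbf S=n^{-1/2}\sum_i\boldsymbol\xi_i$ and $\eta>0$, then
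\[
\TV\{\mathbf S+\eta\mathbf Z,\ \mathcal N(\E\mathbf S,\Var\mathbf S+\eta^2\bI)\}\le C\eta^{-3}n^{-3/2}\sum_i\E\|\boldsymbol\xi_i\|^3 .
\]
\item[\textnormal{(b)}] For positive definite $\bGam_1$, the total variation distance between $\mathcal N(\mathbf m_1,\bGam_1)$ and $\mathcal N(\mathbf m_2,\bGam_2)$ is at most
\[
C\|\bGam_1^{-1/2}(\mathbf m_2-\mathbf m_1)\|+C\|\bGam_1^{-1/2}(\bGam_2-\bGam_1)\bGam_1^{-1/2}\|_{\mathrm F}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $|T|\le1$, the function $\mathbf s\mapsto\E T(\mathbf s+\eta\mathbf Z)$ has third directional derivatives bounded by $C\eta^{-3}$. Following Lindeberg, replace the summands one at a time by Gaussian vectors with the same mean and covariance. The Taylor terms through order two cancel. The third absolute moment of each replacement is at most $C\E\|\boldsymbol\xi_i\|^3$.

(b) Let $\lambda_j$ be the eigenvalues of the second displayed matrix. We may assume $\sum_j\lambda_j^2\le1/4$. Twice the Kullback--Leibler divergence is $\|\bGam_1^{-1/2}(\mathbf m_2-\mathbf m_1)\|^2+\sum_j\{\lambda_j-\log(1+\lambda_j)\}$, and each summand is at most $\lambda_j^2$. Apply Pinsker's inequality.
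\end{proof}

\begin{lemma}\label{lem:tv}
The laws of $\mathcal S_K$ under $F_+$ and $F_-$ are within total variation distance $C\alpha+CK^Cn^{-1/8}$.
\end{lemma}

\begin{proof}
Let $\varphi_a(\btheta)$ be the product $\prod_j\cos(a_j\theta_j)$, normalized in $L^2$ of the torus. Let $\bphi(\btheta,y)$ collect $\varphi_a$ for $1\le|a|\le K$ and $y\varphi_a$ for $1\le|a|\le K-1$. Put $\by=(Y_1,\dots,Y_n)$, $\bphi_i=\bphi(\btheta_i,Y_i)$ and $\mathbf S=n^{-1/2}\sum_i\bphi_i$. The release is a function of $(\by,\mathbf S)$, and $\by$ has the same law under both distributions. The dimension of $\bphi$ is at most $CK^d$, and $\bphi$ and its first two derivatives have norm at most $CK^C(1+y)$. Set $\eta=n^{-1/8}$.

\emph{Step 1: adding small noise has little effect.} We integrate by parts, as is usual for central limit theorems in total variation \citep{bally2016}. Fix either distribution, with density $p$. Let $\partial_j$ denote differentiation in the $j$th angle, and set
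\[
\hat{\mathbf A}=\frac1n\sum_{i,j}(\partial_j\bphi_i)(\partial_j\bphi_i)^\top,\qquad \mathbf A=\E\hat{\mathbf A}.
\]
The gradients $\nabla\varphi_a$ are orthogonal with norms at least one, and $p(\btheta,0),p(\btheta,1)\ge c$. Thus $\mathbf A\succeq c_3\bI$. Let $\chi\in[0,1]$ be a smooth function of $\hat{\mathbf A}$, with gradient bounded by a constant, that equals one when $\|\hat{\mathbf A}-\mathbf A\|_{\mathrm F}\le c_3/4$ and zero when this norm exceeds $c_3/2$. Chebyshev's inequality gives $\Pr(\chi\ne1)\le CK^C/n$. The matrix $\mathbf H=\chi\hat{\mathbf A}^{-1}$, defined as zero when $\chi=0$, satisfies
\[
\|\mathbf H\|\le C,\qquad \|\partial\mathbf H/\partial\theta_{ij}\|\le CK^C(1+Y_i)^2/n .
\]

Let $T(\by,\mathbf s)$ be smooth in $\mathbf s$ with $|T|\le1$, and let $\mathbf v$ be a fixed vector. The chain rule gives
\[
\chi\,\mathbf v^\top\nabla_{\mathbf s}T(\by,\mathbf S)=n^{-1/2}\sum_{i,j}(\partial_j\bphi_i)^\top\mathbf H\mathbf v\,\frac{\partial T(\by,\mathbf S)}{\partial\theta_{ij}} .
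\]
After integration by parts on the torus, the expectation of this expression is
\[
-n^{-1/2}\,\E\Big[T\Big\{\sum_i\mathbf l_i^\top\mathbf H+\sum_{i,j}(\partial_j\bphi_i)^\top\frac{\partial\mathbf H}{\partial\theta_{ij}}\Big\}\mathbf v\Big],
\]
where $\mathbf l_i$ is $p^{-1}\sum_j\partial_j(p\,\partial_j\bphi)$ evaluated at observation $i$. The $\mathbf l_i$ are i.i.d.\ and centered. Since $\|\nabla\log p\|\le CK(1+y)$, they satisfy $\E\|\mathbf l_i\|^2\le CK^C$. The expectation therefore has modulus at most $CK^C\|\mathbf v\|$.

Condition on $\mathbf Z$, apply this bound to $T(\by,\cdot+s\eta\mathbf Z)$ with $\mathbf v=\eta\mathbf Z$, and integrate over $s\in[0,1]$. Smooth test functions determine total variation, so
\[
\TV\{(\by,\mathbf S),(\by,\mathbf S+\eta\mathbf Z)\}\le CK^C(\eta+n^{-1}).
\]

\emph{Step 2: Gaussian approximation.} Apply Lemma~\ref{lem:gauss}(a) conditionally on $\by$. At an average cost of $CK^C\eta^{-3}n^{-1/2}=CK^Cn^{-1/8}$, we may replace $\mathbf S+\eta\mathbf Z$ by $\mathcal N(\mathbf m_\pm,\bGam_\pm+\eta^2\bI)$, where
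\[
\mathbf m_\pm=n^{-1/2}\sum_i\E_\pm(\bphi\mid Y_i),\qquad \bGam_\pm=n^{-1}\sum_i\Var_\pm(\bphi\mid Y_i).
\]
Except with probability $C/n$, each of the outcomes $0$ and $1$ occurs in at least a fixed fraction of the sample. The two corresponding conditional densities are bounded below, so on this event $\bGam_+\succeq c\bI$. By Lemma~\ref{lem:gauss}(b), it remains to prove
\begin{equation}\label{eq:goal}
\E\|\mathbf m_+-\mathbf m_-\|\le C\alpha,\qquad \E\|\bGam_+-\bGam_-\|_{\mathrm F}\le C\alpha ,
\end{equation}
with no dependence on $K$.

\emph{Step 3: the means.} Let $h_y$ be the difference of the two conditional densities of $\btheta$ given $Y=y$. By \eqref{eq:diff},
\begin{equation}\label{eq:hy}
h_y=\alpha k_y\cos N\theta_1+O(\alpha\rho_Ke^{Cy}),
\end{equation}
where $k_y$ and its derivatives up to order $d$ are bounded by $Ce^{Cy}$. Bessel's inequality gives
\begin{equation}\label{eq:bessel}
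\|\E_+(\bphi\mid y)-\E_-(\bphi\mid y)\|\le C\alpha e^{Cy},\qquad \|\E_\pm(\bphi\mid y)\|\le Ce^{Cy}.
\end{equation}
The summands of $\mathbf m_+-\mathbf m_-$ are i.i.d., and they are centered by \eqref{eq:match}. Hence $\E\|\mathbf m_+-\mathbf m_-\|^2\le C\alpha^2$.

\emph{Step 4: the covariances.} The matrix $\mathbf M_y=(\int h_y\varphi_a\varphi_{a'})_{|a|,|a'|\le K}$ is a compression of multiplication by $h_y$. Enlarging the space to all trigonometric polynomials with frequencies $\|a\|_1\le K$ gives
\[
\|\mathbf M_y\|_{\mathrm F}^2\le\sum_{\nu\in\mathbb Z^d}J(\nu)|\hat h_y(\nu)|^2 ,
\]
where $J(\nu)$ counts the pairs $a,a'\in\mathbb Z^d$ with $\|a\|_1,\|a'\|_1\le K$ and $a+a'=\nu$. This count is zero if $|\nu_1|>2K$. If $|\nu_1|=2K-j$, then $a_1$ has at most $j+1$ possible values and every other coordinate of $a$ has modulus at most $j$. Since $N\ge2K-3$, we get, for either sign,
\[
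J(\nu)\le C\min\{K^d,(1+|\nu_1\mp N|)^d\}.
\]
Use the second bound for the two terms $\frac12\alpha k_ye^{\pm iN\theta_1}$ in \eqref{eq:hy}, and the first for the remainder. By Parseval's identity,
\[
\|\mathbf M_y\|_{\mathrm F}^2\le C\alpha^2(\|k_y\|_2^2+\|\partial_1^dk_y\|_2^2)+C\alpha^2K^d\rho_K^2e^{Cy}\le C\alpha^2e^{Cy}.
\]
The difference of the conditional second moments of $\bphi$ consists of four submatrices of $\mathbf M_y$, multiplied by $1$, $y$, $y$ and $y^2$. The outer products of the means are controlled by \eqref{eq:bessel}. Thus $\|\Var_+(\bphi\mid y)-\Var_-(\bphi\mid y)\|_{\mathrm F}\le C\alpha e^{Cy}$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}, lower bound]
We use Le Cam's two-point inequality. If two admissible pairs of a distribution and a generator produce observations within total variation distance $1/2$, the minimax risk is at least a quarter of the distance between their coefficient vectors.

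First take independent uniform signs as covariates, with coefficient vectors $\mathbf 0$ and $(0,cn^{-1/2},0,\dots,0)$. Their chi-squared divergence is $O(c^2/n)$. For small $c$, the generator that always outputs the first distribution is admissible for both, and even the full original samples are within distance $1/2$. Hence
\begin{equation}\label{eq:parametric}
\mathcal R\ge cn^{-1/2},\quad\text{whatever summaries are released.}
\end{equation}

It remains to prove $\mathcal R\ge c(\delta+m^{-1/2})\rho_K$. The risk is nonincreasing in $K$, and $\rho_K\asymp1$ for $K\le K_0$, so we may assume $K\ge K_0$. By \eqref{eq:parametric}, we may also assume that $n$ is large and $\rho_K\ge n^{-1/2}$. Then $K\le C\log n$.

Use $F_\pm$ with $\alpha=c_0\max(\delta,m^{-1/2})$. If $\delta\ge m^{-1/2}$, let the generator output $F_+$ under both distributions; by \eqref{eq:chi} this is admissible for small $c_0$. Otherwise let it output the true distribution. The two synthetic samples are then within distance $C\alpha\sqrt m=Cc_0$, again by \eqref{eq:chi}. In both cases the synthetic sample is independent of $\mathcal S_K$. By Lemma~\ref{lem:tv}, the analyst's observations are within distance $Cc_0+C(\log n)^Cn^{-1/8}\le1/2$. The coefficient vectors differ by $2|\tau|\asymp\alpha\rho_K$, which completes the proof.
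\end{proof}

\subsection{Arbitrary Averages}

Theorem~\ref{thm:any} rests on the fact that ratios of vectors from a small subspace cannot approximate all exponentials extremely well.

\begin{lemma}\label{lem:ratio}
Let $H\ge2$ be an integer, $L=H^3+1$ and $I=[1,1+1/(2L)]$. Let $V\subset\R^L$ be a subspace of dimension at most $H$, and let $\epsilon>0$. Suppose that for every $w\in I$ there are $\mathbf g,\mathbf r\in V$ with
\[
g_i>0,\qquad |w^ig_i-r_i|\le\epsilon g_i,\qquad i=1,\dots,L .
\]
Then $\epsilon\ge\exp(-H^C)$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
The symbol $\Lambda$ denotes a bound of the form $\exp(H^C)$, where the absolute constant may increase at each occurrence. Every polynomial below has degree at most $H^C$.

\emph{Step 1: making the denominators comparable.} Fix $w$ and its vector $\mathbf g$. Divide the $i$th row of a basis matrix of $V$ by $g_i$, and choose a set $J$ of $\dim V$ rows with the largest absolute determinant. Every $\mathbf v\in V$ satisfies $v_i=\sum_{j\in J}c_{ij}v_j$, where the $c_{ij}$ depend only on $V$ and $J$. By Cramer's rule and maximality, $|c_{ij}|g_j\le g_i$. Taking $\mathbf v=\mathbf g$ shows that each $i$ has some $j\in J$ with
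\[
g_i/H\le|c_{ij}|g_j\le g_i .
\]
One index $j$ serves a set $S$ of $H^2+1$ indices $i$. There are at most $4^LL$ triples $(J,j,S)$, so a single triple serves all $w$ in a set $I'\subset I$ of outer measure at least $1/\Lambda$.

Fix this triple. Let $V'=\{(v_i/|c_{ij}|)_{i\in S}:\mathbf v\in V\}$, let $\bPi$ be the orthogonal projection onto the orthogonal complement of $V'$, and let $\mathbf W=\operatorname{diag}(w^i)_{i\in S}$. For each $w\in I'$, the vector with entries $g_i'=g_i/(|c_{ij}|g_j)$ satisfies
\[
\mathbf g'\in[1,H]^S,\qquad \bPi\mathbf g'=\mathbf 0,\qquad \|\bPi\mathbf W\mathbf g'\|\le\epsilon\|\mathbf g'\| .
\]

\emph{Step 2: making them polynomial in $w$.} Define
\[
\mathbf B(w)=\{\bI+\epsilon^{-2}(\bPi+\mathbf W\bPi\mathbf W)\}^{-1}.
\]
Since $\mathbf B(\bPi+\mathbf W\bPi\mathbf W)\mathbf B=\epsilon^2(\mathbf B-\mathbf B^2)$, both $\bPi\mathbf B$ and $\bPi\mathbf W\mathbf B$ have norm at most $\epsilon$ on all of $I$. For $w\in I'$ we have $\mathbf g'^\top\mathbf B^{-1}\mathbf g'\le2\|\mathbf g'\|^2$. The Cauchy--Schwarz inequality then gives $B_{ii}\ge g_i'^2/(2\|\mathbf g'\|^2)\ge1/\Lambda$.

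Let $\pi(w)$ be the polynomial $\det\mathbf B^{-1}(w)$, scaled to have maximum one on $I$. Then $\mathbf N=\pi\mathbf B$ is a polynomial matrix. The Remez inequality \citep[Section~5.1]{borwein1995} gives $\max_I|\pi|\le(4|I|/|E|)^{\deg\pi}\sup_E|\pi|$ for measurable $E\subset I$ of positive measure. Taking $E$ to be the closure of $I'$ yields $\sup_{I'}\pi\ge1/\Lambda$. Hence every $N_{ii}$ has a coefficient of modulus at least $1/\Lambda$.

The entries of $\bPi\mathbf N$ and $\bPi\mathbf W\mathbf N$ are bounded by $\epsilon$ on $I$. By Lagrange interpolation at equally spaced points, their coefficients are bounded by $\Lambda\epsilon$. Multiply the $k$th column of $\mathbf N$ by $w^{k(1+\deg\mathbf N)}$ and add the columns. The result is a polynomial vector $\mathbf p(w)$ with two properties: every $p_i$ has a coefficient of modulus at least $1/\Lambda$, and all coefficients of $\bPi\mathbf p$ and $\bPi\mathbf W\mathbf p$ have modulus at most $\Lambda\epsilon$.

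\emph{Step 3: counting dominant exponents.} Write $p_i(w)=\sum_{k<\ell}p_{ik}w^k$ and put $\Gamma=4\sqrt{(H+1)\ell}$. Two nonzero terms $|p_{ik}|T^k$ and $|p_{ik'}|T^{k'}$, $k\neq k'$, are within a factor $\Gamma$ of each other only when $\log T$ lies in an interval of length at most $2\log\Gamma$. There are at most $H^C$ such pairs. We can therefore choose $T\in[1,\Lambda]$ so that each $p_i(Tw)$ has one coefficient exceeding all the others in modulus by the factor $\Gamma$. Call its exponent $k_i$. Its modulus is at least $1/\Lambda$.

Let $\mathbf C=(p_{ik}T^k)$. The matrix $(\bI-\bPi)\mathbf C$ has rank at most $H$, and $\|\bPi\mathbf C\|\le\Lambda\epsilon$. Suppose that $H+1$ of the exponents $k_i$ are distinct. Divide the corresponding rows of $\mathbf C$ by their dominant entries. The resulting matrix is within $1/4$, in operator norm, of one with orthonormal rows. It is also within $\Lambda\epsilon$ of a matrix of rank at most $H$. This forces $\Lambda\epsilon\ge3/4$.

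The same argument applies to $\mathbf W\mathbf p$ evaluated at $Tw$. Its $i$th entry is $T^iw^ip_i(Tw)$, with dominant exponent $k_i+i$. If $\epsilon<\exp(-H^C)$ for a large enough $C$, then $k_i$ and $k_i+i$ each take at most $H$ values. Their difference $i$ takes at most $H^2$ values, contradicting $|S|=H^2+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
By \eqref{eq:parametric}, we may assume that $n$ is large and $D\le\log n$. Let $H=2D+1$, $L=H^3+1$ and $\bx^{(i)}=(1,i/L,1,0,\dots,0)^\top$. Let $V\subset\R^L$ be spanned by the constant vector and the vectors $\{h_j(\bx^{(i)},y)\}_{i\le L}$, for $j\le D$ and $y\in\{0,1\}$. Since $w^L\le2$ on $I$, Lemma~\ref{lem:ratio} provides $\epsilon=\exp(-D^C)$ and $w\in I$ such that no $\mathbf g,\mathbf r\in V$ satisfy
\begin{equation}\label{eq:none}
|w^ig_i-r_i|<\epsilon w^ig_i\quad\text{for all }i .
\end{equation}

For a probability vector $\boldsymbol\nu$ and numbers $|u_i|\le\nu_i/\epsilon$, consider the linear functional
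\[
(\mathbf g,\mathbf r)\mapsto\sum_i\{\nu_iw^ig_i-u_i(w^ig_i-r_i)\}\quad\text{on }V\times V .
\]
These functionals form a compact convex set. If it omitted zero, some $(\mathbf g,\mathbf r)$ would make all of them positive. Taking $\boldsymbol\nu$ to be each point mass in turn would then give \eqref{eq:none}. Hence there are $\boldsymbol\nu$ and $\mathbf u$ with
\begin{equation}\label{eq:orth}
\sum_iu_ir_i=0,\qquad \sum_iu_iw^ig_i=\sum_i\nu_iw^ig_i\qquad\text{for all }\mathbf g,\mathbf r\in V .
\end{equation}

Put $\alpha=c_0\delta/\sqrt D$ and $\tau=\alpha\epsilon$. Let $F_0$ and $F_1$ assign to the point $(\bx^{(i)},y)$ the masses
\[
\lambda\nu_iw^{iy}\qquad\text{and}\qquad\lambda\{\nu_i+(e^{-\tau}-1)u_i\}w^{iy}e^{\tau y},
\]
where $\lambda$ makes the first masses sum to $1/2$. By \eqref{eq:orth}, for each $y$ the two sets of masses integrate every element of $V$ equally. In particular, their totals agree.

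Place the remaining half of both distributions on $z_2=0$, with the other covariates independent uniform signs and log-odds $(L\log w)z_1$. Then $F_0$ and $F_1$ are logistic models with coefficient vectors $(0,L\log w,0,\dots,0)$ and $(0,L\log w,\tau,0,\dots,0)$. We have $L\log w\le1/2$, and the two halves together give $\E(\bx\bx^\top)\succeq c\bI$. Thus both belong to $\mathcal F$, and
\[
F_0\mathbf h=F_1\mathbf h,\qquad |dF_1/dF_0-1|\le C\alpha .
\]
For small $c_0$, the generator that outputs $F_0$ is admissible for both. The covariance matrices of $\mathbf h$ satisfy $(1-C\alpha)\bGam_0\preceq\bGam_1\preceq(1+C\alpha)\bGam_0$. By Lemma~\ref{lem:gauss} with $\eta=n^{-1/8}$, the two noisy releases are within total variation distance
\[
C\alpha\sqrt D+CD^{3/2}n^{-1/8}\le1/2 .
\]
The two-point inequality bounds the risk below by $\tau/4$, which proves the theorem.
\end{proof}

\subsection{Noisy Moments}

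\begin{proof}[Proof of Proposition~\ref{prop:dp}]
Each summand lies in $[-1,1]$, so replacing one record changes the vector of averages by at most $2D/n$ in $\ell_1$ norm. Privacy is then the guarantee of the Laplace mechanism \citep{dwork2006}.

Where $\omega>0$, the Poisson mean is at most $e^{MR_n}=(\log n)^{o(1)}$. The probability that clipping changes any summand is therefore at most $n(e^{1+MR_n}/\log n)^{\log n}\to0$. Binary outcomes are not clipped for $n\ge3$.

A polynomial of degree at most $K$ that is bounded by one on $[-1,1]$ has coefficients with absolute sum at most $C^K$, as its Chebyshev expansion shows. The polynomials $q_n,r_n$ in the proof of Theorem~\ref{thm:eff}(a) are bounded by $K_n^{o(1)}$ on $[-MR_n,MR_n]$. Expand $q_n(\bx^\top\bbeta)$ and $r_n(\bx^\top\bbeta)$ in the monomials $(\bz/R_n)^a$. Uniformly on $\mathcal B$, the coefficients of the released averages in $\bpsi$ and $\nabla\bpsi$ then have absolute sum at most $C^{K_n}\log n=n^{o(1)}$.

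Also $D=n^{o(1)}$. The noise thus changes $\bpsi$ and $\nabla\bpsi$ uniformly by $O_P(n^{-1+o(1)}/\varepsilon_n)=o_P(n^{-1/2})$. This change can be included in $\bpsi_3$ in the proof of Lemma~\ref{lem:general}.
\end{proof}

\begin{remark}\label{rem:noise}
In the setting of Theorem~\ref{thm:any}, let $\mathbf h$ list the monomials in $\mathcal S_K$ with $K=\lceil\log n/\log\log n\rceil$. The same coefficient bound shows that the Gaussian noise changes $\bpsi$ by $n^{-5/8+o(1)}$ in expected supremum norm. Adding this to $\xi$ in \eqref{eq:basic} gives risk $O(n^{-1/2})$ for every generator.
\end{remark}

\end{document}
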